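\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem*{questions}{Open questions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{Inductive bases of path homology chains and the structure of $\Omega_n(G;R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path chain modules $\Omega_n(G;R)$ of a digraph $G$ are defined by linear equations and come with no preferred generators. Burfitt and Cutler introduced inductive elements to generate them, in all dimensions when $R$ has characteristic $2$ and up to dimension $3$ when $R$ has characteristic $0$.

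After a necessary correction to the definition, we determine the exact range of this theory. Inductive elements generate $\Omega_n(G;R)$ for every $G$ if and only if $n\leq3$ or $R$ is flat over its prime subring. They contain a basis for every $G$ if and only if $n\leq 3$, or $R$ is torsion-free, or $R$ has prime characteristic. In particular, $\Omega_n(G;\Z)$ has a basis of inductive elements for all $n$.

We also define trapezohedra of every dimension. These digraphs have no multisquares, and we show that $\Omega_n(G;\Z)$ has a basis of images of their top-dimensional generators, for every $G$ and every $n\geq3$. This extends the known description of $\Omega_3$ to all higher dimensions. As a further application, we prove the universal coefficient theorem for path homology up to dimension $2$ over every ring.
\end{abstract}

\section{Introduction}

The path homology of a digraph $G$, due to Grigor'yan, Lin, Muranov, and Yau~\cite{GLMY}, is the homology of a chain complex $\Omega_*(G;R)$. The chains are those combinations of paths in $G$ whose boundary is again a combination of paths in $G$. The definition does not say what such chains look like, and finding generators for them is a basic problem of the subject.

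In dimensions $0$, $1$, and $2$ the generators are vertices, edges, double edges, directed triangles, and directed squares. Over a field, Grigor'yan~\cite[Theorem 2.10]{Gri} found a basis of $\Omega_3$ made of images of trapezohedra, provided that $G$ has no double edges or multisquares. Li and Shen~\cite{LS} removed both conditions on $G$. Fu and Ivanov~\cite{FI} gave bases over a field in all dimensions for digraphs without multisquares.

For arbitrary digraphs, Burfitt and Cutler~\cite{BC} build chains from chains of the two preceding dimensions, glued along a \emph{face multigraph}. The indecomposable chains so obtained are the \emph{inductive elements}. Their main theorem~\cite[Theorem 1.1]{BC} states that these generate $\Omega_n(G;R)$ when $R$ has characteristic $2$, and when $R$ has characteristic $0$ and $n\leq3$. An earlier paper~\cite{BC0} treats $R=\Z_p$ for odd primes $p$, using hypergraphs in place of multigraphs. They ask whether inductive elements generate $\Omega_n(G;\Z)$ for $n\geq4$, and whether they generate $\Omega_3(G;R)$ for every $R$.

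The definition needs a correction first. According to~\cite[Definitions 4.5 and 5.1]{BC}, a chain is inductive only if all its face multigraphs are connected, including those whose vertex labels partly cancel each other. Read literally, this leaves a digraph on six vertices with $\Omega_3\neq0$ and no inductive element of dimension $3$, over both $\Z$ and $\Z_2$ (Example~\ref{ex:literal}). We therefore test connectedness only on face multigraphs whose vertex labels do not cancel (Definition~\ref{def:inductive}). Both questions then have positive answers, which are part of the following classification.

\begin{theorem}[Theorem~\ref{thm:minimal} and Corollary~\ref{cor:classification}]\label{thm:A}
Let $R$ be a nonzero commutative ring with prime subring $k=\Z\cdot 1_R$, and let $n\geq0$.
\begin{enumerate}
\item For every digraph $G$, the $n$-dimensional inductive elements generate the additive group $\Omega_n(G;k)$.
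\item They generate the $R$-module $\Omega_n(G;R)$ for every $G$ if and only if $n\leq3$ or $R$ is flat over $k$.
\item They contain a basis of $\Omega_n(G;R)$ for every $G$ if and only if $n\leq3$, or $R$ is torsion-free as an abelian group, or $R$ has prime characteristic.
\end{enumerate}
\end{theorem}

Thus there are inductive bases in all dimensions over every integral domain, and hypergraphs are not needed. For the rings excluded by part (2), Corollary~\ref{cor:anyring} still gives generators in terms of inductive elements.

The integral result does not depend on our choice of correction. The argument of~\cite[Theorem 5.2]{BC} takes its labels from bases of the two preceding dimensions, and there the original definition causes no difficulty. That argument stops at $\Omega_3(G;\Z)$ because a generating set of a free abelian group need not contain a basis. We remove this obstruction with the definition left as it stands.

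\begin{theorem}[Theorem~\ref{thm:tower}]\label{thm:B}
For every digraph $G$ there are bases $B_n$ of $\Omega_n(G;\Z)$, starting from the vertex basis $B_0$, such that for all $n\geq1$ the set $B_n$ is $(B_{n-1},B_{n-2})$-strongly connected in the sense of~\cite[Definition 4.5]{BC}.
\end{theorem}

Section~\ref{sec:face} shows that a face multigraph can be built on any admissible family of vertex labels, and Section~\ref{sec:inductive} deduces the two theorems above. Along the way we find that the inductive elements over $\Z$ are the minimal paths in the sense of Huang and Yau~\cite{HY}, studied further in~\cite{TY}. The existence of an integral basis of minimal paths is stated in~\cite[\S2]{HY}, for finite digraphs and paths without repeated vertices. Its proof there is tied to the claim that minimal paths have coefficients $\pm1$. That claim fails in dimension $4$ (Example~\ref{ex:genus}), so we give an independent proof.

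In Section~\ref{sec:explicit} we turn to the shape of the inductive elements. We define $n$-dimensional trapezohedra, which are finite digraphs without double edges, directed triangles, or multisquares. The module $\Omega_n$ of such a digraph has rank one, and we call its generator a trapezohedron element. For $n=3$ these are Grigor'yan's trapezohedra, which are the face posets of polygons. For $n=4$ they come from closed surfaces.

\begin{theorem}[Theorem~\ref{thm:trap} and Corollary~\ref{cor:trap}]\label{thm:C}
Let $G$ be any digraph and let $n\geq3$. If $R$ is torsion-free or has characteristic $2$, then $\Omega_n(G;R)$ has a basis consisting of images of $n$-dimensional trapezohedron elements under digraph maps. For $n=3$ this holds over every commutative ring.
\end{theorem}

This extends~\cite[Theorem 2.10]{Gri}, the structural part of~\cite[Theorem 1.1]{LS}, and~\cite[Theorem 1.4]{BC}, all of which concern $n=3$. It also shows that the chains of digraphs without multisquares, described in~\cite{FI}, generate the integral chains of all digraphs under digraph maps.

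Finally, we complete the low-dimensional universal coefficient theorem of~\cite[Theorem 1.5]{BC}, which is the subject of the third open question there.

\begin{theorem}[Corollary~\ref{cor:uct}]\label{thm:D}
For every digraph $G$, commutative ring $R$, and $n\leq2$ there is a natural exact sequence
\begin{equation}\label{eq:uct}
0\to H_n^P(G;\Z)\otimes R\to H_n^P(G;R)\to\Tor(H_{n-1}^P(G;\Z),R)\to0.
\end{equation}
For $n=3$, a sequence of this form exists for every $G$ if and only if $R$ is torsion-free.
\end{theorem}

The case $n=2$ was open in odd characteristic, while the failure for $n=3$ was known in prime characteristic~\cite{FI,BC0,BC}. Section~\ref{sec:examples} contains the examples which show that our hypotheses are necessary.

\begin{questions}
Two refinements are not addressed here.
\begin{enumerate}
\item For $n\geq5$, can the trapezohedra in Theorem~\ref{thm:C} be taken to be Hasse diagrams of abstract polytopes?
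\item Do the alternative generating sets of Remark~\ref{rmk:other} always contain a basis over $\Z$?
\end{enumerate}
\end{questions}

\section{Background}\label{sec:background}

In what follows, $R$ is a nonzero commutative ring with unit and $k$ is its prime subring. Thus $k=\Z_m=\Z/m\Z$ for $m=0$ or some $m\geq2$. For an abelian group $A$ and an integer $q$ we put $A[q]=\{\alpha\in A\mid q\alpha=0\}$. Digraphs have no loops or parallel edges. They may be infinite, in which case we use the axiom of choice.

\subsection{Path chains}

An \emph{allowed $n$-path} $e_{v_0,\dots,v_n}$ in a digraph $G$ is a sequence of vertices with $v_{i-1}\to v_i$ for each $i$. Its \emph{tail} is $v_0$ and its \emph{head} is $v_n$. Let $\A_n(G;R)$ be the free $R$-module on these paths, and put
\[
\partial e_{v_0,\dots,v_n}=\sum_{i=0}^n(-1)^ie_{v_0,\dots,\hat v_i,\dots,v_n},
\]
where a sequence with two equal consecutive entries is set to zero. The module of \emph{path chains} is
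\[
\Omega_n(G;R)=\{x\in\A_n(G;R)\mid\partial x\in\A_{n-1}(G;R)\},
\]
and it is zero for $n<0$. The homology of $(\Omega_*(G;R),\partial)$ is the \emph{path homology} $H^P_*(G;R)$. A \emph{digraph map} $f$ is a function on vertices which sends each edge to an edge or a vertex. Applying it to each entry of a path gives a chain map $f_\#$.

We call an ordered pair of vertices $(u,v)$ a \emph{gap} if $u\neq v$ and there is no edge $u\to v$. A \emph{multisquare} is a gap joined by at least three allowed $2$-paths.

\begin{lemma}[see {\cite[Lemma 3.1]{BC}}]\label{lem:equations}
An element $\sum\alpha_{v_0,\dots,v_n}e_{v_0,\dots,v_n}$ of $\A_n(G;R)$ lies in $\Omega_n(G;R)$ if and only if
\begin{equation}\label{eq:local}
\sum_{w}\alpha_{v_0,\dots,v_{i-1},w,v_{i+1},\dots,v_n}=0
\end{equation}
whenever $0<i<n$ and $(v_{i-1},v_{i+1})$ is a gap.
\end{lemma}

\begin{proof}
A nonzero term of the boundary which is not allowed has exactly one consecutive pair that is a gap, and this pair shows which entry was deleted. Its coefficient is therefore, up to sign, the sum in~\eqref{eq:local}.
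\end{proof}

The equations~\eqref{eq:local} have integer coefficients, so they define $\Omega_n(G;A)$ for any abelian group $A$. They show that $\Omega_n(G;k)=\Omega_n(G;R)\cap\A_n(G;k)$. They also exhibit $\Omega_n$ as the kernel of a map of free modules, so
\begin{equation}\label{eq:flat}
\Omega_n(G;k)\otimes_kR\cong\Omega_n(G;R)\qquad\text{if $R$ is flat over $k$.}
\end{equation}
Each equation involves a single tail and a single head. Hence there is a bigrading $\Omega_n(G;R)=\bigoplus_{a,v}\Omega_n^{a,v}(G;R)$ by the tail $a$ and the head $v$. A nonzero chain $x$ is \emph{upper connected} if its paths have a common head $h(x)$, and \emph{connected} if they also have a common tail.

Let $\delta$ and $\delta^t$ be the linear maps which delete the last and the first entry of a path, respectively, both being zero in dimension $0$. Let $\delta_ux$ be the part of $\delta x$ with head $u$. By Lemma~\ref{lem:equations}, all three maps send $\Omega_n$ to $\Omega_{n-1}$. The \emph{upper extension} $[y]^v$ of $y\in\A_{n-1}(G;R)$ is obtained by appending $v$ to each path of $y$ whose head has an edge to $v$, and discarding the other paths. If $n\geq1$ and $x\in\Omega_n(G;R)$ has head $v$, then $x=[\delta x]^v$.

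\begin{lemma}\label{lem:extension}
Let $y\in\Omega_{n-1}(G;R)$, and suppose that the head of each path of $y$ has an edge to $v$. Then $[y]^v\in\Omega_n(G;R)$ if and only if $\delta_uy=0$ for every gap $(u,v)$.
\end{lemma}

\begin{proof}
The equations~\eqref{eq:local} for $[y]^v$ with $i<n-1$ are the equations for $y$. Those with $i=n-1$ are the stated conditions.
\end{proof}

\subsection{Minimal elements}\label{sec:minimal}

For $\alpha\in k$, let $|\alpha|$ be the least absolute value of an integer representing $\alpha$. Let $F$ be a free $k$-module with a chosen basis $X$. The \emph{width} of $x=\sum_{\beta\in X}\alpha_\beta\beta$ is $\|x\|=\sum_\beta|\alpha_\beta|$. A sum $x=x_1+\dots+x_m$ of nonzero elements is \emph{without cancellation} if
\[
\|x\|=\|x_1\|+\dots+\|x_m\|.
\]
By the triangle inequality, equality then holds in each coordinate, so the support of each $x_i$ lies in that of $x$. For the same reason, nonempty subsums and regroupings of the sum are without cancellation. In particular, $x_i\neq-x_j$ for $i\neq j$.

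A nonzero element of a submodule $L\subseteq F$ is \emph{minimal} if it is not a sum without cancellation of two elements of $L$. Over $\Z$ the minimal elements form the Graver basis of $L$~\cite{Graver}, which despite its name is usually linearly dependent. For $L=\Omega_n(G;k)$ we take $X$ to be the set of allowed paths, as in~\cite{HY}, unless another basis is specified. Splitting a chain by bigrading involves no cancellation, so minimal path chains are connected.

\begin{lemma}\label{lem:graver}
Every element of $L$ is a sum without cancellation of minimal elements. If $k$ is $\Z$ or a field, then $L$ has a basis of minimal elements.
\end{lemma}

\begin{proof}
The first statement follows by induction on width, and it implies the second when $k$ is a field.

Let $k=\Z$ and well-order $X$. Let $L_\beta$ consist of the elements of $L$ supported on $\{\beta'\mid\beta'\leq\beta\}$. Their $\beta$-coordinates form a subgroup $q_\beta\Z$ with $q_\beta\geq0$. Whenever $q_\beta>0$, choose $x_\beta\in L_\beta$ with $\beta$-coordinate $q_\beta$, and of least width subject to this. The $x_\beta$ are linearly independent because their leading positions are distinct. They also span $L$. Otherwise, take an element outside their span with least leading position $\beta$, and subtract a multiple of $x_\beta$ to lower that position.

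Suppose that $x_\beta=x'+x''$ without cancellation, with $x',x''\in L$. Both summands lie in $L_\beta$, and their $\beta$-coordinates are non-negative multiples of $q_\beta$ with sum $q_\beta$. So one of them has $\beta$-coordinate $q_\beta$ and smaller width than $x_\beta$, which is a contradiction.
\end{proof}

\section{Extensions over face multigraphs}\label{sec:face}

Here we recall the construction of Burfitt and Cutler and prove an existence result for it. We fix a digraph $G$ and work with upper extensions. Reversing all edges gives the statements for lower extensions.

\subsection{Inductive structures}

The following collects~\cite[Definitions 4.2--4.5]{BC} in the case that we need.

\begin{definition}\label{def:structure}
Let $n\geq1$, and let $E_{n-1}\subseteq\Omega_{n-1}(G;R)$ and $E_{n-2}\subseteq\Omega_{n-2}(G;R)$ be sets of upper connected elements. Let $x\in\Omega_n(G;R)$ be upper connected with head $v$. An \emph{$(E_{n-1},E_{n-2})$-inductive structure} on $x$ consists of the following data.
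\begin{enumerate}
\item \emph{Vertex labels} $x_1,\dots,x_m\in\pm E_{n-1}$ such that $h(x_i)\to v$ for all $i$, $x_i\neq-x_j$ for $i\neq j$, and $x=[x_1+\dots+x_m]^v$.
\item For each $i$ and each vertex $u$, a \emph{ridge decomposition} of $\delta_ux_i$ as a sum of elements of $\pm E_{n-2}$, in which no nonempty subsum is zero.
\item For each gap $(u,v)$, a partition of all the terms in the ridge decompositions of $\delta_ux_1,\dots,\delta_ux_m$ into pairs. The two terms of a pair must have sum zero and belong to different indices $i\neq j$.
\end{enumerate}
The \emph{face multigraph} of the structure has vertices $1,\dots,m$, and an edge between $i$ and $j$ for each pair as in (3). The structure is \emph{connected} if this multigraph is. The element $x$ is \emph{$(E_{n-1},E_{n-2})$-strongly connected} if it has such a structure and all such structures on it are connected.
\end{definition}

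Suppose that $I\subseteq\{1,\dots,m\}$ is a union of components of the face multigraph. Then $\sum_{i\in I}\delta_ux_i=0$ for each gap $(u,v)$, so Lemma~\ref{lem:extension} gives
\begin{equation}\label{eq:component}
x_I=\Big[\sum_{i\in I}x_i\Big]^v\in\Omega_n(G;R).
\end{equation}
If $x_I\neq0$, then the data restrict to an inductive structure on $x_I$.

\subsection{Completing a family of vertex labels}

In~\cite{BC} the pairs are found by expanding each $\delta_ux_i$ in a basis, which requires a basis and characteristic $0$ or $2$. We instead choose the ridge decompositions and the pairs together. Think of each edge of a multigraph as made of two half-edges, one at each endpoint.

\begin{lemma}\label{lem:matching}
Let $A$ be an abelian group generated by a set $E$, and let $y_1,\dots,y_m\in A$ have sum zero. Then there is a finite multigraph without loops on $\{1,\dots,m\}$, with half-edges labelled by elements of $\pm E$, such that
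\begin{enumerate}
\item[(a)] the two labels on each edge have sum zero;
\item[(b)] the labels at $i$ have sum $y_i$;
\item[(c)] no nonempty family of half-edges at one vertex has labels with sum zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i<m$, write $y_i$ as a sum of elements of $\pm E$ and join $i$ to $m$ by one edge for each term. This gives a labelled multigraph satisfying (a) and (b). Among all those satisfying (a) and (b), with loops permitted, choose one with the fewest edges. It has no loops, since deleting a loop preserves (a) and (b).

Suppose that a nonempty family $S$ of half-edges at $i$ has labels with sum zero. Choose one of them, and let $j\neq i$ be the other endpoint of its edge. Detach every half-edge of $S$ from $i$ and attach it to $j$. This preserves (a), (b), and the number of edges, and it turns the chosen edge into a loop. Deleting the loop contradicts our choice.
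\end{proof}

For example, three copies of a generator $y$ of $\Z_3$ cannot be paired off, but they can once one of them is decomposed as $(-y)+(-y)$.

\begin{proposition}\label{prop:completion}
In Definition~\ref{def:structure}, suppose that $E_{n-1}\subseteq\Omega_{n-1}(G;k)$ and that $E_{n-2}$ generates the group $\Omega_{n-2}(G;k)$. Then every family $x_1,\dots,x_m$ satisfying condition (1) is the family of vertex labels of an inductive structure on $x$.
\end{proposition}

\begin{proof}
Fix a vertex $u$, and let $A$ be the summand of $\Omega_{n-2}(G;k)$ with head $u$. It contains each $\delta_ux_i$ and is generated by $E=E_{n-2}\cap A$. If $(u,v)$ is a gap, then $\sum_i\delta_ux_i=0$ by Lemma~\ref{lem:extension}, and Lemma~\ref{lem:matching} supplies the ridge decompositions and the pairs. Otherwise no pairs are required, and we decompose each $\delta_ux_i$ into as few elements of $\pm E$ as possible.
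\end{proof}

\section{Inductive elements, generating sets, and bases}\label{sec:inductive}

We now prove Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:D}, apart from the counterexamples, which are given in Section~\ref{sec:examples}. The digraph $G$ remains arbitrary.

\subsection{Strongly connected integral bases}

We begin with the statement that uses strong connectedness in its original form.

\begin{theorem}\label{thm:tower}
Let $n\geq1$, and let $B_{n-1}$ and $B_{n-2}$ be bases of $\Omega_{n-1}(G;\Z)$ and $\Omega_{n-2}(G;\Z)$ consisting of connected elements. Then $\Omega_n(G;\Z)$ has a basis $B_n$ of connected elements, each of which is $(B_{n-1},B_{n-2})$-strongly connected. Starting from $B_{-1}=\emptyset$ and $B_0=\{e_v\}_{v}$, one therefore obtains such bases in every dimension.
\end{theorem}

\begin{proof}
Fix vertices $a$ and $v$. The map $\delta$ identifies $\Omega_n^{a,v}(G;\Z)$ with a subgroup $L$ of $\Omega_{n-1}(G;\Z)$. In this proof, width is measured in the basis $B_{n-1}$. By Lemma~\ref{lem:graver}, $L$ has a basis of minimal elements. So it suffices to show that $x\in\Omega_n^{a,v}(G;\Z)$ is strongly connected whenever $\delta x$ is minimal in $L$.

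Up to order, there is exactly one way to write $\delta x=x_1+\dots+x_m$ with $x_i\in\pm B_{n-1}$ and no two terms opposite. This sum is without cancellation. Since $B_{n-1}$ respects the bigrading, each $x_i$ has tail $a$ and satisfies $h(x_i)\to v$. By Proposition~\ref{prop:completion} there is an inductive structure on $x$ with these labels, and every inductive structure on $x$ has these labels.

If such a structure were disconnected, its vertices would split into two nonempty unions of components $I$ and $J$. By~\eqref{eq:component}, $\delta x=\delta x_I+\delta x_J$ would be a sum without cancellation of two elements of $L$. This contradicts minimality.
\end{proof}

By~\eqref{eq:flat}, the same sets $B_n$ are bases over every torsion-free ring.

\subsection{Inductive elements}

Call an inductive structure \emph{reduced} if its vertex labels have coefficients in $k$ and the sum $x_1+\dots+x_m$ is without cancellation in the basis of allowed paths. This strengthens the condition $x_i\neq-x_j$, which rules out only the complete cancellation of two labels. The next definition is~\cite[Definition 5.1]{BC} with the word ``reduced'' inserted.

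\begin{definition}\label{def:inductive}
Let $\mathcal E_{-1}=\emptyset$, and let $\mathcal E_0$ consist of the elements $\pm e_v$. For $n\geq1$, let $\mathcal E_n$ be the set of upper connected $x\in\Omega_n(G;R)$ such that $x$ has a reduced $(\mathcal E_{n-1},\mathcal E_{n-2})$-inductive structure and all such structures on $x$ are connected. The members of $\mathcal E_n$ are the $n$-dimensional \emph{inductive elements}.
\end{definition}

\begin{theorem}\label{thm:minimal}
The $n$-dimensional inductive elements are exactly the minimal elements of $\Omega_n(G;k)$. Hence they generate the group $\Omega_n(G;k)$, and they contain a $k$-basis of it when $k$ is $\Z$ or a field.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:graver}. The first is clear for $n\leq0$, so let $n\geq1$ and assume the theorem in lower dimensions. Then any element with an $(\mathcal E_{n-1},\mathcal E_{n-2})$-inductive structure has coefficients in $k$. Since minimal elements are connected, it is enough to consider an upper connected $x\in\Omega_n(G;k)$, with head $v$ say.

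First, every such $x$ has a reduced structure. Indeed, by Lemma~\ref{lem:graver} and the inductive hypothesis, $\delta x=x_1+\dots+x_m$ without cancellation for some $x_i\in\mathcal E_{n-1}$. No two terms are opposite. Each path of $x_i$ occurs in $\delta x$, so $h(x_i)\to v$. Since $\mathcal E_{n-2}$ generates $\Omega_{n-2}(G;k)$, Proposition~\ref{prop:completion} applies.

If some reduced structure on $x$ is disconnected, then~\eqref{eq:component} writes $x$ as a sum $x_I+x_J$ without cancellation, and $x$ is not minimal. Conversely, suppose that $x=x'+x''$ without cancellation in $\Omega_n(G;k)$. Both summands have head $v$, so both have reduced structures. The labels of these two structures have total width $\|x'\|+\|x''\|=\|\delta x\|$. Their disjoint union is therefore a reduced structure on $x$, and it is disconnected.
\end{proof}

Minimality is unaffected by reversing paths, so upper and lower inductive elements coincide. Theorem~\ref{thm:minimal} also gives generators with no hypothesis on the ring.

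\begin{corollary}\label{cor:anyring}
The group $\Omega_n(G;R)$ is generated by the elements $rx$, where $r\in R$ generates an additive subgroup isomorphic to $\Z_m$ for $m=0$ or some $m\geq2$, and $x$ is an inductive element of $\Omega_n(G;\Z_m)$.
\end{corollary}

\begin{proof}
The coefficients of a chain generate a finitely generated subgroup of $R$, which is a direct sum of cyclic groups. The equations~\eqref{eq:local} hold in each summand separately, and Theorem~\ref{thm:minimal} applies to each.
\end{proof}

\begin{rmk}\label{rmk:other}
Another way to correct the definition is to test connectedness only on structures with the fewest vertices. More generally, let $E_{-1}=\emptyset$ and $E_0=\mathcal E_0$. For $n\geq1$, let $E_n$ be any set of elements having $(E_{n-1},E_{n-2})$-inductive structures, which includes each such element whose structures with fewest vertices are all connected. Then $E_n$ also generates the group $\Omega_n(G;k)$.

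To see this, assume it in lower dimensions and let $x\in\Omega_n(G;k)$ have head $v$. Write $\delta x$ as a shortest sum of elements of $\pm E_{n-1}$ whose heads have edges to $v$. Proposition~\ref{prop:completion} then gives a structure on $x$. If $x\notin E_n$, some structure with fewest vertices is disconnected. By~\eqref{eq:component}, $x$ is then a sum of elements having smaller structures, and induction on the number of vertices finishes the argument. Part (2) of Theorem~\ref{thm:A} depends only on the additive span, so it holds for these sets too.
\end{rmk}

\subsection{Change of coefficients}

Up to dimension $3$ the coefficients play no role. Over a field, the descriptions of $\Omega_3$ in~\cite{Gri,LS} organise the paths with given endpoints into an auxiliary graph. We use a variant of this idea in which the chains are exactly the cycles of the graph.

\begin{theorem}\label{thm:low}
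Let $n\leq3$. There is a basis of $\Omega_n(G;\Z)$ whose image in $\Omega_n(G;R)$ is a basis of inductive elements for every $R$. In particular, $\Omega_n(G;\Z)\otimes R\to\Omega_n(G;R)$ is an isomorphism.
\end{theorem}

\begin{proof}
Fix a tail $a$ and a head $b$. We define an oriented multigraph $\Gamma$, with loops permitted, whose edges are the allowed $n$-paths from $a$ to $b$.

For $n=3$, it has a vertex $*$, a vertex $u^-$ for each gap $(u,b)$, and a vertex $v^+$ for each gap $(a,v)$. The edge $e_{a,u,v,b}$ runs from $u^-$ to $v^+$, where an endpoint that has not been defined is replaced by $*$. For $n=2$ and $(a,b)$ a gap, all edges run from $*$ to one other vertex. In the remaining cases, all edges are loops at $*$.

The equations~\eqref{eq:local} say that the boundary of a $1$-chain of $\Gamma$ vanishes at every vertex other than $*$. It then vanishes at $*$ too, because the coefficients of a boundary have sum zero. So $\Omega_n^{a,b}(G;R)$ is the module of $1$-cycles of $\Gamma$ over $R$. The fundamental circuits of a spanning forest of $\Gamma$ form a basis of this module for every $R$.

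Let $z$ be one of these circuits. A nonzero cycle over $k$ supported in $z$ is a multiple of $z$, so its width is at least $\|z\|$. Hence $z$ is minimal, and it is inductive by Theorem~\ref{thm:minimal}.
\end{proof}

\begin{corollary}\label{cor:classification}
Inductive elements generate $\Omega_n(G;R)$ for every $G$ if and only if $n\leq3$ or $R$ is flat over $k$. They contain a basis for every $G$ if and only if $n\leq3$, or $R$ is torsion-free, or $R$ has prime characteristic.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:low} covers $n\leq3$. If $R$ is flat over $k$, then Theorem~\ref{thm:minimal} and~\eqref{eq:flat} give generation. If $R$ is torsion-free or has prime characteristic, then $R$ is flat over $k$ and $k$ is $\Z$ or a field, so the same two results give a basis. The converses are proved in Example~\ref{ex:moore}.
\end{proof}

\begin{corollary}\label{cor:uct}
For $n\leq2$ there is a natural exact sequence~\eqref{eq:uct} for every $G$ and $R$. For $n=3$, there is such a sequence for every $G$ if and only if $R$ is torsion-free.
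\end{corollary}

\begin{proof}
The chain map $\Omega_*(G;\Z)\otimes R\to\Omega_*(G;R)$ is an isomorphism in degrees at most $3$ by Theorem~\ref{thm:low}. It is an isomorphism in all degrees if $R$ is torsion-free. Now apply the universal coefficient theorem to the complex of free abelian groups $\Omega_*(G;\Z)$. The failure for rings with torsion is shown in Example~\ref{ex:uct}.
\end{proof}

\section{Explicit description of \texorpdfstring{$\Omega_n(G;R)$}{path chains}}\label{sec:explicit}

In this section $k$ is $\Z$ or $\Z_2$. We define trapezohedra in all dimensions and realise each inductive element as the image of one. We first write any chain as a sum of such images, and then merge the summands by a connected sum.

\subsection{Trapezohedra in all dimensions}

Let $(U,d)$ be a non-negatively graded chain complex of free $k$-modules with a chosen basis, whose members we call \emph{cells}. Write $[c:b]$ for the coefficient of the cell $b$ in $dc$, and call $b$ a \emph{face} of $c$ when $[c:b]\neq0$.

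A cycle $z$ of dimension $j\geq1$ is \emph{thin} if its nonzero coefficients are $\pm1$ and each $(j-1)$-cell is a face of none or exactly two of the cells of $z$. This is the diamond condition familiar from abstract polytopes~\cite{MS}. The \emph{dual multigraph} of $z$ has the cells of $z$ as its vertices and their shared faces as its edges. A nonzero thin cycle is \emph{simple} if this multigraph is connected. Every thin cycle is a sum of simple cycles, one for each component.

\begin{definition}\label{def:trap}
We call $U$ a \emph{thin complex} if it has a single $0$-cell $T$, every $1$-cell has boundary $T$, and the boundary of every cell of dimension at least $2$ is a simple cycle. The \emph{digraph of $U$} has the cells as vertices, with $b\to c$ when $b$ is a face of $c$. Define a linear map $\tau$ from $U$ to combinations of allowed paths in this digraph by
\[
\tau(T)=e_T,\qquad\tau(c)=[\tau(dc)]^c .
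\]
For an $n$-cell $c$, let $\T(c)$ be the full subdigraph on the cells from which there is a path to $c$. We call $\T(c)$ an \emph{$n$-dimensional trapezohedron} over $k$, and $\tau(c)$ its \emph{trapezohedron element}.
\end{definition}

\begin{proposition}\label{prop:trap}
An $n$-dimensional trapezohedron $\T(c)$ is finite and has no double edges, directed triangles, or multisquares. The module $\Omega_n(\T(c);k)$ is free of rank one on $\tau(c)$, in which every allowed $n$-path has coefficient $\pm1$.
\end{proposition}

\begin{proof}
Each cell has finitely many faces, each edge raises dimension by one, and two cells are joined by none or exactly two $2$-paths. This gives the first statement. The claim about coefficients is immediate by induction. Distinct cells give chains with distinct heads, so $\tau$ is injective. Also $\delta\tau=\tau d$.

The remaining claim is clear for $n\leq1$, so let $n\geq2$ and use induction. Any element of $\Omega_n(\T(c);k)$ has the form $[\tau(z)]^c$, where $z$ is a combination of faces of $c$. By Lemma~\ref{lem:extension}, an element of this form is a path chain exactly when $\delta\tau(z)=0$, that is, when $dz=0$. Since $dc$ is simple, this happens exactly when $z$ is a multiple of $dc$.
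\end{proof}

In a thin complex we may picture a $1$-cell as a point and a $2$-cell as an arc between two distinct points. A simple $2$-cycle is then a polygon with $t\geq2$ sides. So the $3$-dimensional trapezohedra are exactly the digraphs $\T_t$ of~\cite{Gri}, with edges
\[
T\to u_i,\qquad u_i\to v_i,\qquad u_i\to v_{i+1},\qquad v_i\to H\qquad(i\in\Z_t),
\]
and $\tau(c)$ is the usual trapezohedron element up to sign.

A simple $3$-cycle consists of polygons glued in pairs along their sides. It is a closed connected surface, oriented if $k=\Z$, in which some vertices may have been identified. Separating these vertices gives another trapezohedron, together with a digraph map to the original one which preserves trapezohedron elements. So in dimension $4$ the results below hold with genuine closed surfaces.

A \emph{colouring} of a thin complex $U$ is a digraph map $f$ from the digraph of $U$ to $G$. The \emph{value} of a chain $z\in U$ is $\val z=f_\#\tau(z)\in\Omega_*(G;k)$. For a cell $c\neq T$ we have
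\begin{equation}\label{eq:value}
\val c=[\val{dc}]^{f(c)},
\end{equation}
since the faces with the same colour as $c$ contribute zero to both sides. The images of trapezohedron elements under digraph maps to $G$ are exactly the values of cells of coloured thin complexes.

\subsection{Generation by trapezohedra}

The next lemma removes multisquares. It starts from the classical resolution of a cycle into a pseudomanifold by pairing faces. We need in addition to write the difference as a sum of thin cycles without introducing new colours.

\begin{lemma}\label{lem:thin}
Let $z$ be a cycle of dimension $j\geq1$ in a coloured thin complex. One can add finitely many coloured cells, keeping the complex thin, so that $z$ becomes a sum of simple cycles in which every cell has the colour of some cell of $z$.
\end{lemma}

\begin{proof}
Write $z=\sum_i\eta_ic_i$ with signs $\eta_i=\pm1$ and possibly repeated cells $c_i$, using as few terms as possible. If $j=1$, then $\sum_i\eta_i=0$ in $k$. The terms then pair off into differences of distinct $1$-cells, and these are simple.

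Let $j\geq2$. Give each pair $(i,b)$, with $b$ a face of $c_i$, the sign $\eta_i[c_i:b]$. Since $dz=0$, these pairs can be matched so that each $(i,b)$ is matched with some $(i',b)$, where $i'\neq i$ and the two signs have sum zero. Add the following cells:
\begin{itemize}
\item for each match $\{(i,b),(i',b)\}$, one $(j-1)$-cell $b_i=b_{i'}$ with the boundary and colour of $b$;
\item for each $i$, a $j$-cell $c_i'$ with $dc_i'=\sum_b[c_i:b]\,b_i$ and the colour of $c_i$;
\item for each $(i,b)$, a $j$-cell $g_{i,b}$ with $dg_{i,b}=b-b_i$ and the colour of $c_i$.
\end{itemize}
The cycle $dc_i'$ is simple because it is a copy of $dc_i$. The cycle $b-b_i$ is simple because its two cells have the same nonempty set of faces. Each new edge has the same pair of colours as an old edge. So the result is a coloured thin complex, and in it
\[
z=\Big(\sum_i\eta_ic_i'\Big)+\sum_i\eta_i\Big(c_i-c_i'-\sum_b[c_i:b]\,g_{i,b}\Big)
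+\sum_{\{(i,b),(i',b)\}}\eta_i[c_i:b]\,\big(g_{i,b}-g_{i',b}\big).
\]

Each bracket is a thin cycle. In the first, $b_i$ is a face of $c_i'$ and $c_{i'}'$. In the second, $b$ is a face of $c_i$ and $g_{i,b}$, while $b_i$ is a face of $c_i'$ and $g_{i,b}$. In the third, the two cells have the same boundary. Splitting these cycles into components completes the proof.
\end{proof}

\begin{proposition}\label{prop:sum}
Every element of $\Omega_n(G;k)$ is the value of an $n$-chain in a coloured thin complex with $f(T)=a$, provided that all its paths have tail $a$.
\end{proposition}

\begin{proof}
Put $W_j=\bigoplus_v\Omega_j^{a,v}(G;k)$. We first enlarge these modules to a chain complex whose differential moves heads back by at most one edge.

For $j\geq1$, the operator $\partial'=\partial-\delta^t$ on $j$-chains preserves tails. Define $\theta=(-1)^j\partial'\colon W_j\to W_{j-1}$, and let $\theta=0$ on $W_0$. If $x$ has head $v$, then $\theta x$ is the sum of $\delta x$ and a chain with head $v$. For $x\in W_j$ with $j\geq2$ we have
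\[
0=\partial\partial x=\partial'\partial'x+\partial'\delta^tx+\delta^t\partial'x+\delta^t\delta^tx.
\]
No path in the two middle terms has tail $a$. So $\theta^2x=-\partial'\partial'x$ is the part of $\delta^t\delta^tx$ with tail $a$. This can be nonzero when $G$ has double edges, but it shows that $\theta^2$ preserves heads. Now set
\[
C_j=W_j\oplus W_{j-1},\qquad D(x,y)=(\theta x+y,\;-\theta^2x-\theta y).
\]
Direct substitution gives $D^2=0$. The module $C_j$ is the direct sum of the free modules $C_j^v=\Omega_j^{a,v}(G;k)\oplus\Omega_{j-1}^{a,v}(G;k)$, and
\begin{equation}\label{eq:heads}
D(C_j^v)\subseteq C_{j-1}^v\oplus\bigoplus_{w\to v}C_{j-1}^w.
\end{equation}

Next we build a coloured thin complex $U$ and a chain map $s\colon C\to U$ which sends each $C_j^v$ to combinations of cells of colour $v$. The module $C_0$ is generated by $(e_a,0)$, and we send this to a $0$-cell $T$ of colour $a$. The module $C_1$ has a basis consisting of $(0,e_a)$ and the elements $(e_{a,v},0)$, each with boundary $(e_a,0)$. We send them to new $1$-cells, of colours $a$ and $v$ respectively.

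Let $j\geq2$, and suppose that $s$ is defined below dimension $j$. Choose a basis of each $C_j^v$. For each basis element $\xi\in C_j^v$, the chain $s(D\xi)$ is a cycle. By~\eqref{eq:heads}, each of its cells has colour $v$ or a colour $w$ with $w\to v$. After adding cells as in Lemma~\ref{lem:thin}, we can write $s(D\xi)=z_1+\dots+z_r$ with simple cycles $z_l$ that use only such colours. Add $j$-cells $c_l$ of colour $v$ with $dc_l=z_l$, and put $s(\xi)=c_1+\dots+c_r$. The complex is still thin and coloured, and $ds(\xi)=s(D\xi)$.

Finally, we claim that $\val{s(x,y)}=x$ for all $(x,y)\in C_j$, which proves the proposition. This is clear for $j=0$. For $j\geq1$ and $(x,y)\in C_j^v$, equation~\eqref{eq:value} and induction give
\[
\val{s(x,y)}=[\val{sD(x,y)}]^v=[\theta x+y]^v=[\delta x]^v=x,
\]
because extension by $v$ discards the paths with head $v$.
\end{proof}

\subsection{Connected sums and bases}

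To pass from generating sets to bases, we merge trapezohedra whose images overlap.

\begin{lemma}\label{lem:sum}
Let $n\geq3$, and let $c_1$ and $c_2$ be $n$-cells of coloured thin complexes. Suppose that some path $\gamma=e_{v_0,\dots,v_n}$ occurs in both $\val{c_1}$ and $\val{c_2}$. Then $\val{c_1}+\val{c_2}$ is the value of a single $n$-cell of a coloured thin complex.
\end{lemma}

\begin{proof}
Let $U_1$ and $U_2$ be disjoint copies of the complexes spanned by the cells of $\T(c_1)$ and $\T(c_2)$. We modify them so that $c_1$ and $c_2$ have a face in common, and then glue along that face.

Let $\sigma$ be a cell of dimension $j$ with $2\leq j\leq n-1$, and let $b$ be a face of $\sigma$ with $[\sigma:b]=\eta$. To \emph{split $\sigma$ along $b$}, add a cell $b'$ with the boundary and colour of $b$. Then replace $\sigma$ by two cells $g$ and $\sigma'$ with the colour of $\sigma$, where
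\[
dg=b-b',\qquad d\sigma'=d\sigma-\eta(b-b').
\]
Substitute $\sigma'+\eta g$ for $\sigma$ in the boundary of every $(j+1)$-cell.

The result is a coloured thin complex. Indeed, $dg$ is simple and $d\sigma'$ is a copy of $d\sigma$. If $\sigma$ occurred in the boundary of a $(j+1)$-cell, the dual multigraph of that boundary has its edge $b$ subdivided by the vertex $g$. In the dual multigraph for a $(j+2)$-cell, an edge $\sigma$ becomes two parallel edges. Moreover, \eqref{eq:value} gives $\val{b'}=\val b$, $\val g=0$, and $\val{\sigma'}=\val\sigma$. So the values of all the other cells are unchanged.

Choose a path $T\to b_1\to\dots\to b_{n-1}\to b_n=c_1$ in $U_1$ which maps to $\gamma$, and put $g_1=b_1$. For $j=2,\dots,n-1$ in turn, split $b_j$ along $g_{j-1}$, and call the new cells $b'$ and $g$ of this step $g_{j-1}'$ and $g_j$. Then $g_j$ is a face of $b_{j+1}$, so the process can continue. At the end, $g_{n-1}$ is a face of $c_1$. The cells $T,g_1,g_1',\dots,g_{n-2},g_{n-2}',g_{n-1}$ span a subcomplex $S$ in which each $j$-cell has colour $v_j$ and, for $j\geq2$, boundary $g_{j-1}-g_{j-1}'$. Thus $S$ depends only on $\gamma$.

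Do the same in $U_2$. In either complex we may replace the basis element $g_{n-1}$ by its negative and interchange the names of $g_{n-2}$ and $g_{n-2}'$. So we may assume that $[c_1:g_{n-1}]=1$ and $[c_2:g_{n-1}]=-1$. Glue $U_1$ to $U_2$ along $S$ and put $z=dc_1+dc_2$, in which $g_{n-1}$ cancels. Each of $g_{n-2}$ and $g_{n-2}'$ is a face of one cell of $z$ from each side. Every other $(n-2)$-cell lies on only one side. Hence $z$ is thin.

The vertex $g_{n-1}$ has valence two in the dual multigraph of $dc_1$, and deleting it leaves that multigraph connected. Otherwise, the part of $dc_1$ in one of the two components would have boundary $\pm g_{n-2}$, which is impossible because $dg_{n-2}\neq0$. The same holds for $dc_2$, and the two parts are joined by the edge $g_{n-2}$. So $z$ is simple. Add an $n$-cell $c$ of colour $v_n$ with $dc=z$. Then $\val c=\val{c_1}+\val{c_2}$ by~\eqref{eq:value}.
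\end{proof}

\begin{theorem}\label{thm:trap}
Let $k$ be $\Z$ or $\Z_2$, and let $n\geq3$. For every inductive element $x\in\Omega_n(G;k)$ there are an $n$-dimensional trapezohedron $\T(c)$ over $k$ and a digraph map $f\colon\T(c)\to G$ such that $f_\#\tau(c)=x$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:minimal}, $x$ is minimal, and hence connected. The negative of the value of an $n$-cell $c$ is the value of a cell with boundary $-dc$. So Proposition~\ref{prop:sum} gives $x=\val{c_1}+\dots+\val{c_r}$ for some $n$-cells $c_l$ of coloured thin complexes. Take $r$ as small as possible. Then every term is nonzero, and by Lemma~\ref{lem:sum} no two terms share a path. The sum is therefore without cancellation, and minimality forces $r=1$.
\end{proof}

\begin{corollary}\label{cor:trap}
Let $n\geq3$. Suppose that $R$ is torsion-free, or that $R$ has characteristic $2$, or that $n=3$. Then $\Omega_n(G;R)$ has a basis of inductive elements, each of which is the image of an $n$-dimensional trapezohedron element under a digraph map.
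\end{corollary}

\begin{proof}
In the first two cases, apply Theorem~\ref{thm:trap} to the basis of $\Omega_n(G;k)$ from Theorem~\ref{thm:minimal}, and use~\eqref{eq:flat}. For $n=3$, apply it to the integral basis from Theorem~\ref{thm:low}.
\end{proof}

\section{Important examples}\label{sec:examples}

The examples below show that the correction in Definition~\ref{def:inductive} is needed and that the hypotheses on $R$ cannot be weakened.

\subsection{Cancellation among vertex labels}

\begin{exmp}\label{ex:literal}
Let $R$ be $\Z$ or $\Z_2$, and let $\bar E_n$ be the sets given by Definition~\ref{def:inductive} with the word ``reduced'' omitted. For $n\geq3$, take the digraph $G$ of~\cite[Example 2.1]{BC}, with edges
\[
v_0\to u_j\to v_2,\quad u_j\to v_3\quad(j=1,2,3),\qquad v_2\to v_3\to\dots\to v_n,\qquad v_i\to v_{i+2}\quad(2\leq i\leq n-2).
\]
Its allowed $n$-paths are the three paths $e_{v_0,u_j,v_2,\dots,v_n}$, and $\Omega_n(G;R)$ consists of the combinations with coefficient sum zero. So this module has rank two. We claim that $\bar E_n=\emptyset$.

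The members of $\bar E_2$ with head $v_2$ are the squares $S_{ij}=e_{v_0,u_i,v_2}-e_{v_0,u_j,v_2}$ for $i\neq j$. These are the only possible vertex labels of a structure on a $3$-chain with head $v_3$. Such a structure has no edges, because no $(u_j,v_3)$ is a gap. So it is connected only if the chain is some $[S_{ij}]^{v_3}$. But if $l$ is the third index, then
\[
[S_{ij}]^{v_3}=[S_{il}+S_{lj}]^{v_3},
\]
and the labels $S_{il},S_{lj}$ give a disconnected structure on the same chain. Hence no member of $\bar E_3$ has head $v_3$. By induction on $m\geq3$, no member of $\bar E_m$ involves a path $e_{v_0,u_j,v_2,\dots,v_m}$, since its truncation would occur in a vertex label. This proves the claim.
\end{exmp}

\subsection{Digraphs of simplicial complexes}

We use the Hasse diagram construction of Kaneta and Yoshinaga~\cite{KY}, whose directed form is studied in~\cite[\S7]{IM}. Let $K$ be a finite simplicial complex of dimension $n-2\geq1$. The digraph $G_K$ has as vertices the simplices of $K$ and two further vertices $T$ and $H$. There is an edge from $T$ to each $0$-simplex, from each $(n-2)$-simplex to $H$, and to each simplex from each of its faces of codimension one.

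\begin{lemma}\label{lem:hasse}
There is an isomorphism $\Omega_n(G_K;A)\cong H_{n-2}(K;A)$, natural in the abelian group $A$.
\end{lemma}

\begin{proof}
The vertices of $G_K$ lie on levels $0,\dots,n$, and each edge raises the level by one. The allowed $n$-paths are thus the $(n-2)$-simplices of the barycentric subdivision of $K$. In such a path every pair $(v_{i-1},v_{i+1})$ is a gap. A face of codimension one determines the omitted level, so the equations~\eqref{eq:local} say exactly that the simplicial boundary vanishes. In the top dimension, cycles and homology agree.
\end{proof}

Digraphs for which the dimension of $\Omega_4$ depends on the field appear in~\cite{FI,BC0}. The following version handles all rings and all $n\geq4$.

\begin{exmp}\label{ex:moore}
For $n\geq4$ and $q\geq2$, let $K$ triangulate the space obtained by attaching an $(n-2)$-cell to $S^{n-3}$ with degree $q$, and put $G_{n,q}=G_K$. Lemma~\ref{lem:hasse} gives
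\[
\Omega_n(G_{n,q};A)\cong A[q],
\]
naturally in $A$. By Theorem~\ref{thm:minimal}, the $R$-span of the inductive elements corresponds to the submodule $k[q]R$ of $R[q]$.

Every ideal of $k$ has the form $qk\cong k/k[q]$, and $qk\otimes_kR\to R$ is injective exactly when $k[q]R=R[q]$. So if $R$ is not flat over $k$, then $k[q]R\neq R[q]$ for some $q\geq2$. For this $q$, inductive elements do not generate $\Omega_n(G_{n,q};R)$.

If $R$ is neither torsion-free nor of prime characteristic, then there is a prime $p$ with $R[p]\neq0$, and $p\neq0$ in $R$. The module $\Omega_n(G_{n,p};R)$ is nonzero and is annihilated by $p$, so it has no basis at all. This completes the proof of Corollary~\ref{cor:classification}.

Finally, $\Omega_n(G_{n,p};\Z)=0$. So over a ring with torsion, the images of integral trapezohedron elements need not generate in any dimension $n\geq4$. This is why Corollary~\ref{cor:trap} uses trapezohedra over $\Z_2$ in characteristic $2$, and why it excludes odd characteristic when $n\geq4$.
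\end{exmp}

\begin{exmp}\label{ex:uct}
Let $R[p]\neq0$ for a prime $p$, and put $G=G_{4,p}$. Write $Z_j(G;A)$ for the cycles in $\Omega_j(G;A)$. We claim that $\partial\colon\Omega_4(G;A)\to Z_3(G;A)$ is bijective for every $A$. Here $\partial=\delta^t+(-1)^j\delta$ on $\Omega_j(G;A)$, because the other terms are not allowed. The map is injective, since the part of $\partial x$ with tail $T$ is $\delta x$.

Write a $3$-cycle as $z=z'+z''$, where $z'$ has tail $T$ and $z''$ has head $H$. The part of $\partial z=0$ on levels $1$ to $3$ reads $\delta^tz'=\delta z''$. Hence $x=[z']^H$ satisfies $\delta x=z'$ and $\delta^tx=z''$. It satisfies~\eqref{eq:local} for $i=1,2$ because $z'$ is a path chain, and for $i=3$ because $z''$ is. So $x\in\Omega_4(G;A)$ and $\partial x=z$, proving the claim.

It follows that $H_3^P(G;R)=0$, that $Z_3(G;R)\cong R[p]$, and that $Z_3(G;\Z)=0$. Thus $\Omega_3(G;\Z)\to Z_2(G;\Z)$ is a free resolution of $H_2^P(G;\Z)$. Since $Z_2(G;\Z)$ is a direct summand of $\Omega_2(G;\Z)$, Theorem~\ref{thm:low} gives
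\[
\Tor(H_2^P(G;\Z),R)\cong\ker\big(\Omega_3(G;R)\to\Omega_2(G;R)\big)\cong R[p]\neq0.
\]
This is not a quotient of $H_3^P(G;R)$, so no sequence~\eqref{eq:uct} exists for $n=3$.
\end{exmp}

\begin{exmp}\label{ex:genus}
Surfaces of unbounded genus are needed in Theorem~\ref{thm:trap}. Let $K$ triangulate a closed connected oriented surface of genus $g$, so that $\Omega_4(G_K;\Z)\cong\Z$. Suppose that $\T(c)$ comes from a closed oriented surface $\Sigma$ and that $f\colon\T(c)\to G_K$ satisfies $f_\#\tau(c)\neq0$. Then $f(T)=T$ and $f(c)=H$, so $f$ preserves levels. It therefore induces a map $\Sigma\to K$, simplicial on barycentric subdivisions, of nonzero degree. Hence $\Sigma$ has genus at least $g$.

The coefficients of inductive elements are also unbounded. Let $K$ triangulate a circle with two discs $D_1$ and $D_2$ attached with degrees $1$ and $q$. Then $H_2(K;\Z)$ is generated by $qD_1-D_2$. By Lemma~\ref{lem:hasse}, $\Omega_4(G_K;\Z)$ has a single inductive element up to sign, and some of its paths have coefficient $\pm q$.
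\end{exmp}

\begin{thebibliography}{99}

\bibitem{BC0} M. Burfitt and T. Cutler, \emph{Inductive construction of path homology chains}, arXiv:2411.09501 (2024).

\bibitem{BC} M. Burfitt and T. Cutler, \emph{Inductive construction of path homology chains and the structure of $\Omega_3(G;R)$}, arXiv:2607.13906 (2026).

\bibitem{FI} X. Fu and S. O. Ivanov, \emph{Path homology of digraphs without multisquares and its comparison with homology of spaces}, arXiv:2407.17001 (2024).

\bibitem{Graver} J. E. Graver, \emph{On the foundations of linear and integer linear programming I}, Math. Programming \textbf{9} (1975), 207--226.

\bibitem{Gri} A. Grigor'yan, \emph{Advances in path homology theory of digraphs}, Notices of the ICCM \textbf{10} (2022).

\bibitem{GLMY} A. Grigor'yan, Y. Lin, Y. Muranov, and S.-T. Yau, \emph{Homologies of path complexes and digraphs}, arXiv:1207.2834 (2012).

\bibitem{HY} A. Huang and S.-T. Yau, \emph{On cohomology theory of (di)graphs}, arXiv:1409.6194 (2014).

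\bibitem{IM} S. O. Ivanov and L. Mukoseev, \emph{On diagonal digraphs, Koszul algebras and triangulations of homology spheres}, arXiv:2405.04748 (2024).

\bibitem{KY} R. Kaneta and M. Yoshinaga, \emph{Magnitude homology of metric spaces and order complexes}, Bull. Lond. Math. Soc. \textbf{53} (2021), 893--905.

\bibitem{LS} Z. Li and W. Shen, \emph{$\partial$-invariant path generators for digraphs}, arXiv:2603.09153 (2026).

\bibitem{MS} P. McMullen and E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{TY} X. Tang and S.-T. Yau, \emph{Minimal path and acyclic model in the path complex}, arXiv:2208.14063 (2022).

\end{thebibliography}

\end{document}
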